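# Exact rates of approximation of free convolution powers by free infinitely divisible laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the $n$-fold free convolution of a fixed probability measure, not itself free infinitely divisible, approaches the class of free infinitely divisible laws. For every measure determined by its moments we find the exact power order of the error, and in the generic case its leading constant. For measures with regular heavy tails we find the exact exponential rate. The matching lower bound holds without any assumption on the tails.

## 1. Introduction

Sums of free random variables obey limit theorems which correspond closely to those for independent summands, see Bercovici and Pata [5]. In both theories the limit laws are infinitely divisible, and in both the convolution powers of a measure may fail to converge under every normalization. For the basic notions of free probability we refer to Nica and Speicher [16].

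In the classical case Kolmogorov therefore proposed to measure the distance from $\mu^{n*}$ to the whole class of infinitely divisible laws. The worst case over all $\mu$ is described by Arak's theorem, see [2]. The rate for a fixed measure $\mu$ is a different problem, which was studied by Chistyakov [8].

Chistyakov and Götze [9], [11] posed the problem of the rate for a fixed measure in free probability. They proved that the error tends to zero. If $\mu$ has three moments and is not free infinitely divisible, they showed that the error is at least $e^{-C\sqrt n}$. They constructed examples with error at most $e^{-c\sqrt n/\ell(n)}$, where $\ell$ is slowly varying and $\sum 1/(n\ell(n))<\infty$. They also obtained upper and lower bounds of power type, with different exponents.

Here we find exact rates in both regimes. In particular, the order $e^{-C\sqrt n}$ is attained by measures as simple as Pareto laws, and we identify the constant $C$. Without moment assumptions $\sqrt n$ has to be replaced by the reciprocal of a logarithmic capacity, and the convergence can be arbitrarily fast.

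Section 2 contains the statements, and Section 3 collects auxiliary results. The general lower bound is proved in Section 4. Exponential rates are treated in Section 5 and power rates in Section 6.

## 2. Results

Let $\mathcal M$ be the set of Borel probability measures on $\mathbb R$, and $\mathcal M_a$ the subset with a finite absolute moment of order $a$. Write $\mathbf D^\boxplus$ for the class of $\boxplus$-infinitely divisible laws and $\Delta$ for the Kolmogorov distance. Throughout, $\mu\in\mathcal M$ is not a point mass. Its variance is $\sigma^2\le\infty$, its characteristic function is $\hat\mu$, and its free cumulants are $\kappa_j$. We study
$$\Delta_n(\mu):=\inf_{\nu\in\mathbf D^\boxplus}\Delta(\mu^{n\boxplus},\nu).$$
The same infimum for the total variation distance, the supremum of the difference over Borel sets, is denoted by $\Delta_n^{\rm var}(\mu)$. Clearly $\Delta_n(\mu)\le\Delta_n^{\rm var}(\mu)\le1$.

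Let $G_\mu(z)=\int\mu(dx)/(z-x)$ and $F_\mu=1/G_\mu$, and let $\phi_\mu(w)=F_\mu^{-1}(w)-w$ be the Voiculescu transform, which is additive under $\boxplus$. By [6], the transforms of the laws $\rho\in\mathbf D^\boxplus$ are exactly the functions
$$\phi_\rho(w)=\gamma+\int\Big(\frac1{w-x}+\frac{x}{1+x^2}\Big)\tau_\rho(dx),\qquad \gamma\in\mathbb R,\quad \tau_\rho\ge0,\quad\int\frac{\tau_\rho(dx)}{1+x^2}<\infty. \tag{2.1}$$
Equivalently, they are the analytic functions on the upper half-plane $\mathbb C^+$ with $\Im\phi\le0$ and $\phi(iy)=o(y)$ as $y\to\infty$.

Two quantities govern the exponential regime. The first is
$$T(\mu):=\sup\{T\ge0:\ \hat\mu=\hat\rho\text{ on }[-T,T]\text{ for some }\rho\in\mathbf D^\boxplus\}.$$
Since $\mathbf D^\boxplus$ is weakly closed, $T(\mu)<\infty$ if and only if $\mu\notin\mathbf D^\boxplus$. The second is
$$R_n=R_n(\mu):=1\big/\operatorname{cap}\overline{G_{\mu^{n\boxplus}}(\mathbb C\setminus\mathbb R)},$$
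where cap denotes logarithmic capacity. By Lemma 3.3, $R_n\ge c\sqrt n$ for large $n$, and $R_n\sim\sigma\sqrt n$ if $\sigma<\infty$.

**Theorem 2.1.** *For every $\mu$,*
$$\limsup_{n\to\infty}\frac1{R_n}\log\frac1{\Delta_n(\mu)}\le\frac\pi4\,T(\mu).$$

The connection between exponential rates and the local coincidence of characteristic functions was discovered in [11, Theorem 2.5]. That theorem gives the above inequality for $\mu\in\mathcal M_3$, with $300$ in place of $\pi/4$. Our main result is the converse inequality, under either of the following conditions.

**(R1)** $\mu\in\mathcal M_a$ for some $a>1$. Outside a compact interval, $\mu$ has a positive density $p$ with $p(u)\le Cp(x)$ whenever $1/2\le u/x\le2$.

**(R2)** $\mu=\mu_0\boxplus\rho_0$, where $\mu_0$ has compact support, $\rho_0\in\mathbf D^\boxplus$, and $\tau_{\rho_0}(dx)\ge c(1+|x|)^{-s}dx$ for some $c,s>0$.

Condition (R1) holds, for instance, if $p(x)\asymp|x|^{-1-\alpha}$ with $\alpha>1$. It requires no smoothness, and $\mu$ is arbitrary on the compact interval. Condition (R2) requires no moments.

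**Theorem 2.2.** *Let $\mu\notin\mathbf D^\boxplus$ satisfy (R1) or (R2). Then*
$$\lim_{n\to\infty}\frac{\log\Delta_n(\mu)}{R_n}=\lim_{n\to\infty}\frac{\log\Delta^{\rm var}_n(\mu)}{R_n}=-\frac\pi4\,T(\mu).$$
*In particular, if $\sigma<\infty$, then*
$$\Delta_n(\mu)=\exp\Big\{-\Big(\frac\pi4\,\sigma T(\mu)+o(1)\Big)\sqrt n\Big\}.$$

Under (R1), finitely many determinants decide whether the exponent is positive. For $\mu\in\mathcal M_{2k+2}$ put $H_k=\det(\kappa_{i+j+2})_{i,j=0}^k$.

**Theorem 2.3.** *Let $\mu\notin\mathbf D^\boxplus$ satisfy (R1).*

*(i) If $H_k>0$ for every $k\ge0$ with $\mu\in\mathcal M_{2k+2}$, then $0<T(\mu)<\infty$. This is always the case if $\mu\notin\mathcal M_4$.*

*(ii) Otherwise $\Delta_n(\mu)\ge n^{-C}$ for some $C$ and all large $n$.*

Thus (R1) excludes intermediate rates. Condition (R2) shows that no lower bound for the rate is common to all measures.

**Corollary 2.4.** *For every sequence $\varepsilon_n>0$ there is $\mu\notin\mathbf D^\boxplus$ with $\Delta_n^{\rm var}(\mu)\le\varepsilon_n$ for all large $n$.*

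We turn to power rates. Say that $\mu\in\mathcal M_r$ has an *obstruction of order $r$* if some compactly supported law in $\mathbf D^\boxplus$ has the same first $r-1$ moments as $\mu$, but none has the same first $r$ moments. Necessarily $r\ge4$.

**Theorem 2.5.** *If $\mu$ has an obstruction of order $r$, then*
$$\Delta_n(\mu)\asymp n^{-(r-2)/2},\qquad n\to\infty.$$
*If $\mu\in\mathcal M_{2k+2}$ and $H_0,\dots,H_{k-1}>0>H_k$, then $\mu$ has an obstruction of order $2k+2$, and*
$$\lim_{n\to\infty}n^k\Delta_n(\mu)=\frac{|H_k|}{(2k+2)\,\pi\,\sigma^{2k+2}H_{k-1}}. \tag{2.2}$$

In the setting of [11, Theorem 2.10] one has $r=2k$, so the exponent is $k-1$. The bounds obtained there concern the distance to the powers of one fixed law, and have the exponents $(k-4)/4$ and $k+2+3/(k-1)$.

A measure which is determined by its moments and has no obstruction is a weak limit of laws in $\mathbf D^\boxplus$, by the method of moments. This gives the next statement, for which [11, Theorem 2.8] provided the lower bound $e^{-o(\sqrt n)}$.

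**Corollary 2.6.** *Let $\mu\notin\mathbf D^\boxplus$ be determined by its moments. Then $\mu$ has an obstruction of some order $r\ge4$, and $\Delta_n(\mu)\asymp n^{-(r-2)/2}$.*

For example, $\Delta_n(\mu)\sim1/(4\pi n)$ for every two-point law, and $\Delta_n(\mu)\sim1/(20\pi n)$ for the uniform law.

Both regimes occur among the Pareto laws with density $\frac\alpha2|x|^{-1-\alpha}$, $|x|>1$. These laws are not in $\mathbf D^\boxplus$: the purely imaginary function $F_\mu(iy)$ tends to infinity as $y\to0$ and as $y\to\infty$, so $F_\mu$ is not injective. The theorems above and Lemma 3.3(d) give
$$\begin{aligned}
-\log\Delta_n(\mu)&\asymp n^{1/\alpha}, &&1<\alpha<2,\\
-\log\Delta_n(\mu)&\sim c_\alpha\sqrt n,\quad c_\alpha>0, &&2<\alpha<2+2\sqrt2,\\
\Delta_n(\mu)&\sim\frac{\alpha^2-4\alpha-4}{4\pi\alpha(\alpha-4)\,n}, &&\alpha>2+2\sqrt2 .
\end{aligned}$$

## 3. Auxiliary results

From now on $n$ is large, and $c,C$ are positive constants which do not depend on $n$. Standard facts on capacity and harmonic measure can be found in [17].

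Write $F_\mu(z)=z+E(z)$. Then
$$E(z)=a_0+\int\Big(\frac1{u-z}-\frac u{1+u^2}\Big)\Sigma(du),$$
where $a_0\in\mathbb R$, and the measure $\Sigma\ge0$ has mass $\sigma^2$ and is carried by the convex hull of the support of $\mu$. If $X$ has law $\mu$ and $Y=X/(z-X)$, then $zG_\mu(z)=1+\mathbb EY$ and
$$I(z):=\frac{\Im E(z)}{\Im z}=\int\frac{\Sigma(du)}{|u-z|^2}=\frac{\mathbb E|Y-\mathbb EY|^2}{|1+\mathbb EY|^2}. \tag{3.1}$$
The function $I(x+iy)$ decreases to zero as $y$ increases from $0$ to $\infty$. The Cauchy–Schwarz inequality gives
$$|E(z)-E(z')|\le|z-z'|\sqrt{I(z)I(z')},\qquad z,z'\notin\mathbb R. \tag{3.2}$$

**Proposition 3.1** ([3], [9], [14]). *For $n\ge2$, the function $z-(n-1)E(z)$ maps the domain $D_n=\{z\in\mathbb C^+:(n-1)I(z)<1\}$ conformally onto $\mathbb C^+$. Its inverse $Z_n$ satisfies $F_{\mu^{n\boxplus}}=F_\mu\circ Z_n$.*

Put $\Omega_n=F_\mu(D_n)$. For $n\ge3$, $F_\mu$ is bi-Lipschitz on $D_n$ by (3.2). Hence the formula $\phi_\mu(F_\mu(z))=-E(z)$ continues $\phi_\mu$ to $\Omega_n$, and $w+n\phi_\mu(w)$ is the inverse of $F_{\mu^{n\boxplus}}:\mathbb C^+\to\Omega_n$.

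**Proposition 3.2** ([6]). *If $\rho\in\mathbf D^\boxplus$ and $z\in\mathbb C^+$, then $w=F_\rho(z)$ solves the equation $w+\phi_\rho(w)=z$. For all $\nu,\nu'\in\mathcal M$ we have $\Delta(\nu^{n\boxplus},\nu'^{\,n\boxplus})\le n\Delta(\nu,\nu')$.*

The solution $w\in\mathbb C^+$ is unique, by the Schwarz lemma applied to $w\mapsto z-\phi_\rho(w)$. Integration by parts gives
$$|G_\nu(z)-G_{\nu'}(z)|\le\pi\Delta(\nu,\nu')/\Im z,\qquad z\in\mathbb C^+. \tag{3.3}$$

Remove from $\mathbb C$ the closure of $\Omega_n$ and its reflection in $\mathbb R$, and let $U_n$ be the component of the remaining set which contains $0$. Define $U_n'$ from $D_n$ in the same way. Both domains are symmetric and simply connected. The inversion $w\mapsto1/w$ shows that $R_n$ is the conformal radius of $U_n$ at $0$. Let $R_n'$ be that of $U_n'$.

**Lemma 3.3.** *(a) For $z\in D_n$ we have $|z|\ge c\sqrt n$ and $|E(z)|\le C|z|/\sqrt n$.*

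*(b) For $z\in D_n+i$ we have $\Im(z-(n-1)E(z))\ge c|z|^{-4}$.*

*(c) $R_n'\sim R_n$, and $c\sqrt n\le\operatorname{dist}(0,\Omega_n)\le R_n\le4\operatorname{dist}(0,\Omega_n)$.*

*(d) If $\sigma<\infty$, then $R_n\sim\sigma\sqrt n$. If $\mu\in\mathcal M_a$ with $0<a\le2$, then $R_n\le Cn^{1/a}$. If $\mu(|x|>y)\asymp y^{-\alpha}$ with $1<\alpha<2$, then $R_n\asymp n^{1/\alpha}$.*

*Proof.* (a) Use the bound $I(z)\ge c(1+|z|)^{-2}$, and then (3.2) with $z'=i$.

(b) The imaginary part equals $\Im z\,(1-(n-1)I(z))$. This is at least $I(z-i)-I(z)\ge\int|u-z|^{-4}\Sigma(du)$.

(c) By (a) and (3.2), the map $1/z\mapsto1/F_\mu(z)$, for $z$ in $D_n$ or its reflection, multiplies distances by $1+O(n^{-1/2})$. It therefore multiplies capacity by such a factor. The inequalities follow from (a), the Schwarz lemma and Koebe's theorem.

(d) Let $\sigma<\infty$. We have $I(z)\ge\Sigma([-A,A])(|z|+A)^{-2}$ for every $A$, and $nI(\sqrt n z)\to\sigma^2|z|^{-2}$ locally uniformly off $\mathbb R$. So the image of $D_n$ and its reflection under $z\mapsto\sqrt n/z$ lies in a disc of radius $1/\sigma+o(1)$. It eventually contains every compact subset of $\{|z|<1/\sigma\}\setminus\mathbb R$. Hence its capacity tends to $1/\sigma$.

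In the other two cases (3.1) gives $I(iy)\le Cy^{-a}$ and $I(iy)\asymp y^{-\alpha}$, respectively. It remains to note that $R_n'\asymp\operatorname{dist}(0,D_n)$ and $I(z)\ge I(i|z|)/2$. ∎

In the upper half of the unit disc, the harmonic measure of the semicircle is
$$\omega(\zeta)=\frac2\pi\arctan\frac{2\Im\zeta}{1-|\zeta|^2}.$$
Riemann maps $\chi$ onto the disc are normalized by $\chi(0)=0$ and $\chi'(0)>0$. For a symmetric domain, $\chi$ sends the upper half onto the upper half-disc. Let $\chi_n$ be the Riemann map of $U_n$ or of $U_n'$. It is bounded by $1$ on $|z|<R_n/5$, so $R_n\chi_n(z)\to z$ locally uniformly. Therefore, for $0<\theta\le1$,
$$R_n\,\omega(\chi_n(z)/\theta)\to\frac{4\Im z}{\pi\theta}\quad\text{locally uniformly}. \tag{3.4}$$
This is the source of the constant $\pi/4$.

**Lemma 3.4.** *(a) Let $V\ni0$ be a symmetric Jordan domain with Riemann map $\chi$. Let $f$ be analytic on $\overline V$ with $|f|\le B$. For $N,s\ge0$ and $z\in V\cap\mathbb C^+$,*
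$$|f(z)|\le|z+i|^se^{N\omega(\chi(z))}\Big(\frac1{\pi\Im z}\int_{V\cap\mathbb R}\frac{|f(t)|}{|t+i|^s}\,dt+Be^{-N}\Big).$$
*The reflected bound holds in the lower half of $V$.*

*(b) Let $x\in\mathbb R$, let $f$ be analytic on $|z-x|\le2$, and let $|f(z)|\le M/|\Im z|$ on the boundary circle. Then $|f|\le2M$ on $|z-x|\le1$.*

*(c) If $N\ge4$ and $f$ is analytic on $|z|\le N$, then*
$$\max_{|z|\le1}|f|\le C_s\Big(\int_{-N}^N\frac{|f(t)|\,dt}{(1+|t|)^s}+e^{-N}\max_{|z|\le N}|f|\Big).$$

*Proof.* (a) Put $g=f/(z+i)^s$. On the boundary of $V\cap\mathbb C^+$ define a function $m$, equal to $|g|$ on $\mathbb R$ and to $Be^{-N}$ elsewhere. By subharmonicity, $\log|g(z)|-N\omega(\chi(z))$ is at most the integral of $\log m$ against harmonic measure. Now apply Jensen's inequality. On $\mathbb R$, harmonic measure is dominated by the Poisson kernel of $\mathbb C^+$, which is at most $1/(\pi\Im z)$.

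(b) Apply the maximum principle to $((z-x)^2-4)f(z)$. On the circle the first factor has modulus $4|\Im z|$.

(c) Apply (a) to the disc of radius $N$ at the points with $|z|=2$, and then use (b). ∎

## 4. The lower bound for arbitrary probability measures

For $\rho\in\mathbf D^\boxplus$ put
$$g_\rho(z)=\frac1{\phi_\rho(F_\mu(z))-i}-\frac1{-E(z)-i},\qquad z\in\mathbb C^+.$$
Both fractions lie in the closed disc with diameter $[0,i]$, so $|g_\rho|\le1$.

**Lemma 4.1.** *With a constant $C$ independent of $\rho$,*
$$|g_\rho(z)|\le C|z|^6\,\Delta(\mu^{n\boxplus},\rho^{n\boxplus}),\qquad z\in D_n+i.$$

*Proof.* Denote the distance by $\varepsilon$. We may assume that $|z|^6\varepsilon$ is smaller than a suitable constant. Put $\zeta=z-(n-1)E(z)$, $w=F_\mu(z)=F_{\mu^{n\boxplus}}(\zeta)$ and $w'=F_{\rho^{n\boxplus}}(\zeta)$. Then $|w|\le2|z|$ and $\Im w\ge1$.

By (3.3) and Lemma 3.3(b), $|1/w-1/w'|\le C|z|^4\varepsilon$. Hence $|w-w'|\le C|z|^6\varepsilon\le1/2$. The identity $w-nE(z)=\zeta=w'+n\phi_\rho(w')$ gives $|\phi_\rho(w')+E(z)|\le|w-w'|$. Finally, $1/(\phi_\rho-i)$ is bounded by $1$ on $\mathbb C^+$, so it is $2$-Lipschitz on $\{\Im w\ge1/2\}$. Thus $|g_\rho(z)|\le3|w-w'|$. ∎

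**Proof of Theorem 2.1.** Every law in $\mathbf D^\boxplus$ is the $n$-th power of a law in $\mathbf D^\boxplus$. So suppose that $\beta>0$ and that, along a subsequence,
$$\Delta(\mu^{n\boxplus},\rho_n^{n\boxplus})\le e^{-\beta R_n},\qquad\rho_n\in\mathbf D^\boxplus .$$
We must show that $T(\mu)\ge b:=4\beta/\pi$.

The function $g_{\rho_n}(z+i)/(z+i)^6$ is bounded by $1$ on the closed upper half-plane and vanishes at infinity. By Lemma 4.1 it is bounded by $Ce^{-\beta R_n}$ on $\overline{D_n}$. The two-constants theorem in $U_n'\cap\mathbb C^+$ and (3.4) yield
$$\limsup_n|g_{\rho_n}(iy)|\le y^6e^{-b(y-1)},\qquad y>1.$$
Since $E(iy)=o(y)$, it follows that for all large $y$
$$\limsup_n|\phi_{\rho_n}(F_\mu(iy))+E(iy)|\le Cy^8e^{-by}. \tag{4.1}$$

In particular, the functions $\phi_{\rho_n}$ are bounded at one point. A subsequence therefore converges locally uniformly to an analytic function $\phi$ with $\Im\phi\le0$. By (4.1), $\phi(F_\mu(iy))=o(y)$, where $F_\mu(iy)\sim iy$. So the Nevanlinna representation of $\phi$ has no linear term, and $\phi=\phi_\rho$ for some $\rho\in\mathbf D^\boxplus$.

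For $w=F_\mu(iy)$, (4.1) says that $w+\phi_\rho(w)=iy+O(y^8e^{-by})$. Hence $G_\mu(iy)=G_\rho(iy+O(y^8e^{-by}))$, and so $G_\mu(iy)-G_\rho(iy)=O(y^8e^{-by})$. On the other hand,
$$G_\mu(z)-G_\rho(z)=-i\int_0^\infty e^{itz}(\hat\mu-\hat\rho)(-t)\,dt,\qquad z\in\mathbb C^+. \tag{4.2}$$
A bounded continuous function whose Laplace transform is $O(e^{-b'y})$ for every $b'<b$ vanishes on $[0,b]$. Thus $\hat\mu=\hat\rho$ on $[-b,b]$. ∎

## 5. Probability measures with exponential decrease of $\Delta_n(\mu)$

We obtain the approximating laws by duality. If no good approximation exists, there are nonnegative rational functions on which a certain functional $L$ is negative. After normalization they converge to an entire function of exponential type smaller than $T(\mu)$, and on such functions $L$ is positive. Arguments of this kind are familiar from weighted approximation, see [15].

### 5.1. Reduction to test functions

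**Lemma 5.1.** *Let $\rho\in\mathbf D^\boxplus$, $0<\varepsilon\le1/4$, and $n|\phi_\rho-\phi_\mu|\le\varepsilon$ on $\Omega_n$. Then $\Delta_n^{\rm var}(\mu)\le CR_n^{11}\varepsilon\log(1/\varepsilon)$.*

*Proof.* Write $F_n=F_{\mu^{n\boxplus}}$, and define $\nu\in\mathbf D^\boxplus$ by $\phi_\nu=n\phi_\rho-2i\varepsilon$. Let $z=x+i\eta$ with $0<\eta\le\varepsilon$. By Brouwer's theorem the equation
$$\zeta=z+2i\varepsilon-n(\phi_\rho-\phi_\mu)(F_n(\zeta))$$
has a solution with $|\zeta-z-2i\varepsilon|\le\varepsilon$. The equation says that $F_n(\zeta)+\phi_\nu(F_n(\zeta))=z$, so $F_\nu(z)=F_n(\zeta)$.

Lemma 3.3(a) gives $|Z_n(\zeta')|\ge c(1+|\zeta'|)/\sqrt n$ for all $\zeta'\in\mathbb C^+$. Since $(n-1)|E'|<1$ on $D_n$, we have $\Re Z_n'>0$. By the Schwarz–Pick lemma, the values of $|Z_n'|$ at points within a bounded hyperbolic distance are therefore comparable. Using (3.2), we get
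$$|G_\nu(z)-G_{\mu^{n\boxplus}}(z)|\le\frac{Cn\,|Z_n(\zeta)-Z_n(z)|}{1+x^2}\le\frac{Cn}{1+x^2}\int_0^{3\varepsilon}|Z_n'(x+iy)|\,dy. \tag{5.1}$$

Take $z_0\in D_n+i$ with $|z_0|\le2R_n$. By Lemma 3.3, its preimage under $Z_n$ has modulus at most $CR_n^2$ and imaginary part at least $cR_n^{-4}$. Harnack's inequality gives $\Im Z_n(i)\le CR_n^9$. Hence $|Z_n'(iR)|\le\Im Z_n(iR)/R\le CR_n^9$ for $R\ge1$.

The Nevanlinna representation of $iZ_n'(R\,\cdot)$ shows that, for $0<y\le1\le R$,
$$\int_{-R}^R|Z_n'(x+iy)|\,dx\le CR\,|Z_n'(iR)|\log(2R/y).$$
Summing over dyadic $R$, we see that the integral of (5.1) in $x$ is at most $CnR_n^9\varepsilon\log(1/\varepsilon)$. Let $\eta\to0$, and use Stieltjes inversion and $n\le CR_n^2$. ∎

A *test function* is a rational function
$$f(z)=\frac12\sum_j\Big(\frac{c_j}{w_j-z}+\frac{\bar c_j}{\bar w_j-z}\Big),\qquad w_j\in\Omega_n,\quad\Re\sum_jc_j=0. \tag{5.2}$$
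It is real on $\mathbb R$ and is $O(|z|^{-2})$ at infinity.

**Lemma 5.2.** *Suppose that $\Re\sum c_j\phi_\mu(w_j)\ge-\varepsilon$ for all test functions with $\sum|c_j|\le1$ and $f\ge0$ on $\mathbb R$. Then $|\phi_\rho-\phi_\mu|\le\varepsilon$ on $\Omega_n$ for some $\rho\in\mathbf D^\boxplus$.*

*Proof.* Consider the convex cone generated by the constants $\pm1$ and the functions $w\mapsto1/(w-x)$, $x\in\mathbb R$. By the separation theorem, on any finite subset of $\Omega_n$ the uniform distance from $\phi_\mu$ to this cone is at most $\varepsilon$. Exhaust a countable dense subset of $\Omega_n$ and pass to a normal limit $\phi$ on $\mathbb C^+$. Then $\Im\phi\le0$, and $|\phi-\phi_\mu|\le\varepsilon$ on $\Omega_n$. In particular $\phi(iy)=o(y)$. ∎

### 5.2. The functional $L$

Under (R1), put $q(x)=x^2p(x)$ outside the compact interval and $q(x)=1$ on it. We may assume that $1<a\le2$. The condition on $p$ implies, for some $s_0$,
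$$c(1+|x|)^{-s_0}\le q(x)\le C(1+|x|)^{1-a},\qquad q(x)\le Cq(u)(1+|x-u|)^{s_0}. \tag{5.3}$$

**Lemma 5.3.** *Assume (R1). As $|x|\to\infty$, uniformly for $q(x)\le y\le|x|/10$,*
$$c\,q(x)/y\le I(x+iy)\le C\,q(x)/y+o(1). \tag{5.4}$$
*Moreover,*
$$\Im w\ge c\min\{|w|,\ nq(\Re w)\},\qquad w\in\Omega_n. \tag{5.5}$$

*Proof.* We use (3.1). Off the event $\{1/2\le X/x\le2\}$, the variable $Y$ is bounded by $2$ and tends to zero pointwise. The event itself contributes at most $Cq(x)|x|^{-1}\log(|x|/y)=o(1)$ to $\mathbb E|Y|$, and at most $Cq(x)/y$ to $\mathbb E|Y|^2$. So $\mathbb EY\to0$, and the upper bound follows. On the event $\{|X-x|\le y\}$, whose probability is at least $cyp(x)$, we have $|Y-\mathbb EY|\ge|x|/(2y)$. This proves the lower bound.

Let $w=F_\mu(z)$ with $z=x+iy\in D_n$. Then $\Im w\ge y$ and $|w-z|\le C|z|/\sqrt n$. If $y\ge|x|/10$, then (5.5) is clear. Otherwise $|x|$ is large. By (5.4) and the monotonicity of $I$ we get first $y\ge q(x)$, and then $y\ge c(n-1)q(x)$. ∎

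For $\rho\in\mathbf D^\boxplus$, formula (2.1) gives
$$\int f\,d\tau_\rho=\Re\sum_jc_j\phi_\rho(w_j),\qquad\int f\,d\tau_\rho=-\frac1\pi\Im\int_{\mathbb R+ih}f\phi_\rho\,dw. \tag{5.6}$$
The first identity holds for test functions. The second holds for $h>0$ and entire functions $f$ which are real on $\mathbb R$ and are $O(|z|^{-4})$ in horizontal strips; it follows from Cauchy's formula and Fubini's theorem.

The next lemma provides a substitute for $\tau_\mu$. Under (R1) it is a positive measure in the plane whose density is constant in the vertical direction. Measures of this form occur as Brown measures in Hall and Ho [13]. The parametrization of the boundary curve follows Biane [7].

**Lemma 5.4.** *Under (R1) or (R2), $\phi_\mu$ is analytic and $O(|w|^2)$ in a half-plane $\Im w\ge h$. Both identities (5.6) hold for $\phi_\mu$, with $\int f\,d\tau_\rho$ replaced by*
$$L(f)=L_0(f)+\int_{\mathbb R}\Big(\frac12\int_{-1}^1f(x+iyv(x))\,dy\Big)\lambda(dx). \tag{5.7}$$
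*Under (R1), $L_0=0$, $v\asymp q$ and $\lambda(dx)\asymp q(x)dx$. Under (R2), $v=0$, $\lambda=\tau_{\rho_0}$, and $L_0(f)=\frac1{2\pi i}\oint f\phi_{\mu_0}\,dw$ over a fixed large circle.*

*Proof.* Under (R2) we have $\phi_\mu=\phi_{\mu_0}+\phi_{\rho_0}$, where $\phi_{\mu_0}$ is analytic at infinity and has real Taylor coefficients. The claim follows from (5.6) and the residue theorem.

Assume (R1). By (5.4) we can fix an integer $t\ge4$ such that the equation $(t-1)I(x+iy)=1$ has a solution $y=y(x)>0$ for every $x$, with $y(x)\ge q(x)$ for large $|x|$. The function $y(x)$ is real analytic, and $D_t$ is the region above its graph.

Again by (5.4), there is $M$ such that $(t-1)I(x+iMq(x))\le1/2$ for large $|x|$. For these $x$ we have $y(x)\le Mq(x)$. With $z=x+iy(x)$, we also have
$$\frac1{2(t-1)}\le I(z)-I(x+iMq(x))\le M^2y(x)^2\int\frac{\Sigma(du)}{|u-z|^4}.$$
Put $W(z)=z-(t-1)E(z)$. Along the whole graph $W$ is real, $|W'-1|\le1$, and
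$$\Re W'(z)=2(t-1)y(x)^2\int\frac{\Sigma(du)}{|u-z|^4}\ge c.$$
Hence $S(x)=W(x+iy(x))$ satisfies $S'=|W'|^2/\Re W'\in[c,2]$.

The boundary $\Gamma$ of $\Omega_t$ consists of the points
$$w=F_\mu(z)=\frac{tx-S(x)}{t-1}+i\,\frac{t\,y(x)}{t-1}.$$
The real part $u$ of $w$ satisfies $2/3\le du/dx\le4/3$. So $\Gamma$ is the graph of a function $v(u)\asymp q(u)$, the domain $\Omega_t$ is the region above it, and $dS/du\asymp1$. On $\Gamma$ we have $t\phi_\mu(w)=S-w$. Moreover $\phi_\mu(w)=o(|w|)$ in $\overline{\Omega_t}$, by (3.2) with $z'=iy'$ and $y'$ large.

Let $f$ be a function of either kind in (5.6), with $n\ge t$. By Cauchy's theorem, the corresponding right-hand side for $\phi_\mu$ equals
$$-\frac1\pi\Im\int_\Gamma f\phi_\mu\,dw=-\frac1{\pi t}\Im\int_\Gamma f(w)(S-w)\,dw .$$
Let $\Phi$ and $\Phi_1$ be primitives of $f(w)$ and $wf(w)$ on $\{|\Im w|\le v(\Re w)\}$ which are real on $\mathbb R$. Integrate by parts. The boundary term $S\,\Im\Phi-\Im\Phi_1$ tends to zero at both ends of $\Gamma$, and we are left with
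$$\frac1{\pi t}\int_\Gamma\Im\Phi\,dS=\frac1{\pi t}\int\int_0^{v(u)}\Re f(u+iy)\,dy\,dS(u).$$
This is (5.7) with $\lambda(du)=v(u)\,dS(u)/(\pi t)$. ∎

In both cases $\lambda(dx)\ge c(1+|x|)^{-s}dx$ for some $s$. We shall treat
$$K(f):=L(f)-\int f\,d\lambda$$
as a compact perturbation. The part of $K$ which comes from $L_0$ and from $|x|<A$ is continuous under locally uniform convergence. The remaining part is bounded by
$$J_A(f):=\int_{|x|\ge A}\ \max_{|y|\le v(x)}|f(x+iy)-f(x)|\,\lambda(dx),$$
which is zero under (R2).

**Lemma 5.5.** *Assume (R1). Let $\Lambda\ge2$, and let $\Lambda v(x)\le1$ for $|x|\ge A$. For a meromorphic function $f$ without real poles,*
$$J_A(f)\le\frac C\Lambda\Big(\int|f|\,d\lambda+\int_{|x|\ge A}\mathcal Rf\,d\lambda\Big),\qquad \mathcal Rf(x):=\inf_{N\ge4}e^{-N}\sup_{|z-x|\le N\Lambda v(x)}|f(z)|,$$
*where $C$ depends on $\mu$ only.*

*Proof.* Put $\ell=\Lambda v$ and $s=2s_0+2$. By the Schwarz lemma and Lemma 3.4(c), applied to $f(x+\ell(x)z)$, the integrand of $J_A(f)$ is at most
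$$\frac C\Lambda\Big(\frac1{\ell(x)}\int|f(u)|\Big(1+\frac{|u-x|}{\ell(x)}\Big)^{-s}du+\mathcal Rf(x)\Big).$$
Since $\ell(x)\le1$, (5.3) gives $1+|u-x|/\ell(u)\le C(1+|u-x|/\ell(x))^{s_0+1}$. Therefore
$$\int_{|x|\ge A}\Big(1+\frac{|u-x|}{\ell(x)}\Big)^{-s}\frac{\lambda(dx)}{\ell(x)}\le\frac C\Lambda\int\Big(1+\frac{|u-x|}{\ell(u)}\Big)^{-2}dx\le Cv(u).$$
Fubini's theorem completes the proof. ∎

For $b\ge0$, let $\mathcal E_b$ be the set of entire functions $f\not\equiv0$ such that
$$f\ge0\text{ on }\mathbb R,\qquad\int f\,d\lambda<\infty,\qquad|f(z)|\le C(1+|z|)^Ce^{b|\Im z|}\ \text{ for some }C.$$
For these functions $\mathcal Rf(x)=0$ as soon as $b\Lambda v(x)<1$. Since $v(x)\to0$, for every $b$ and every $\eta>0$ there is $A$ with
$$J_A(f)\le\eta\int f\,d\lambda,\qquad f\in\mathcal E_b. \tag{5.8}$$
In particular, (5.7) converges absolutely on $\mathcal E_b$, and
$$L(f)\ge\frac12\int f\,d\lambda-C_b\max_{|z|\le C_b}|f(z)|,\qquad f\in\mathcal E_b. \tag{5.9}$$

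### 5.3. The exact exponent

**Lemma 5.6.** *If $b<T(\mu)$, then $L>0$ on $\mathcal E_b$.*

*Proof.* Choose $b<b_1<b_2<T'<T(\mu)$ and $\rho\in\mathbf D^\boxplus$ with $\hat\rho=\hat\mu$ on $[-T',T']$. For large $y$ put $z=F_\mu^{-1}(iy)=iy+o(y)$. By (4.2), $w':=F_\rho(z)=iy+O(e^{-b_2y})$. We have $w'+\phi_\rho(w')=iy+\phi_\mu(iy)$, and $\phi_\rho'$ is bounded near $iy$. Hence $(\phi_\mu-\phi_\rho)(iy)=O(e^{-b_2y})$. The Phragmén–Lindelöf theorem in the two quadrants of $\{\Im w\ge h\}$ now gives
$$|\phi_\mu(w)-\phi_\rho(w)|\le C|w|^2e^{-b_2\Im w},\qquad\Im w\ge h.$$

Let $f\in\mathcal E_{b_1}$, and put $f_\varepsilon(z)=f(z)(\sin(\varepsilon z)/(\varepsilon z))^{2m}$ with $m$ large and fixed. For small $\varepsilon$, the product $f_\varepsilon(\phi_\mu-\phi_\rho)$ is $O(|w|^{-2})$ in this half-plane, so its integral over $\mathbb R+ih$ vanishes. By (5.6) and Lemma 5.4, $L(f_\varepsilon)=\int f_\varepsilon\,d\tau_\rho$. Let $\varepsilon\to0$, using dominated convergence on the left, and Fatou's lemma together with $f_\varepsilon\le f$ on the right. We obtain
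$$L(f)=\int f\,d\tau_\rho\ge0,\qquad f\in\mathcal E_{b_1}.$$

Suppose that $f\in\mathcal E_b$ and $L(f)=0$. Then $f=0$ almost everywhere with respect to $\tau_\rho$. So for each $j$ and small $\varepsilon$, $L$ also vanishes on $f(z)(\varepsilon^{-1}\sin\varepsilon z)^{2j}\in\mathcal E_{b_1}$. Apply (5.9) to this function and let $\varepsilon\to0$. We get $\int x^{2j}f\,d\lambda\le C^{2j+1}$, with $C$ independent of $j$. This forces $f$ to vanish on $\mathbb R$ outside a compact set, which is impossible. ∎

**Lemma 5.7.** *Let $\beta>0$ and $b=4\beta/\pi$. If $L>0$ on $\mathcal E_b$, then $\Delta_n^{\rm var}(\mu)\le R_n^Ce^{-\beta R_n}$ for large $n$.*

*Proof.* By Lemmas 5.1, 5.2 and 5.4, it is enough to exclude the following situation: along a subsequence there are test functions $f_n$, nonnegative on $\mathbb R$, with $\sum|c_j|\le1$ and $L(f_n)<-e^{-\beta R_n}$. Suppose that they exist, and put
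$$g_n=f_n\Big/\Big(\int f_n\,d\lambda+e^{-\beta R_n}\Big).$$
Then
$$\int g_n\,d\lambda\le1,\qquad K(g_n)<-1. \tag{5.10}$$

*Step 1: a subsequence of $g_n$ converges.* Fix $\theta\in(1/2,1)$, and let $V_n=\{z\in U_n:|\chi_n(z)|<\theta\}$. By Koebe's theorems, $V_n$ is at distance at least $c_\theta R_n\ge1$ from the poles of $f_n$. Thus $|g_n|\le e^{\beta R_n}$ on $V_n$.

Apply Lemma 3.4(a) with $N=\beta R_n$. By (3.4), (5.10) and the lower bound for $\lambda$, on each compact set we eventually have
$$|g_n(z)|\le C(1+|z|)^s\big(1+|\Im z|^{-1}\big)e^{b|\Im z|/\theta}.$$
Here $C$ depends neither on the compact set nor on $\theta$. Lemma 3.4(b) removes the term $|\Im z|^{-1}$. So a subsequence converges locally uniformly to an entire function $g$. Letting $\theta\to1$, we get $|g(z)|\le C(1+|z|)^se^{b|\Im z|}$. Moreover $g\ge0$ on $\mathbb R$, and $\int g\,d\lambda\le1$ by Fatou's lemma.

*Step 2: $K(g_n)\to K(g)$.* This is clear under (R2), so assume (R1). Fix $\Lambda\ge2$ and put $N=2\beta R_n$. We claim that, for $A=A(\Lambda,\beta)$ large and all large $n$,
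$$|w-x|\ge2N\Lambda v(x),\qquad w\in\Omega_n,\quad|x|\ge A. \tag{5.11}$$
Suppose that this fails for some $w$ and $x$. Since $R_n\le4|w|$, we have $|w-x|\le16\beta\Lambda v(x)|w|$. If $A$ is large, this is an arbitrarily small multiple of $|w|$. Hence $q(\Re w)\asymp v(x)$, and (5.5) forces $\Im w\ge cnv(x)$. But $\Im w\le4\beta\Lambda R_nv(x)$, and $R_n=o(n)$ by Lemma 3.3(d). This contradiction proves (5.11).

By (5.11), $|f_n(z)|\le2\sum|c_j|/|w_j-x|$ for $|z-x|\le N\Lambda v(x)$. Consequently
$$\int_{|x|\ge A}\mathcal Rg_n\,d\lambda\le Ce^{-\beta R_n}\sup_{u\in\mathbb R}\int\frac{v(x)\,dx}{\max\{|u-x|,v(x)\}}.$$
The supremum is finite, because $v(x)\le C(1+|x|)^{1-a}$. Lemma 5.5 now gives $\limsup J_A(g_n)\le C/\Lambda$, and $J_A(g)\le C/\Lambda$ by Fatou's lemma. Since $\Lambda$ is arbitrary, $K(g_n)\to K(g)$.

By (5.10), $K(g)\le-1$. So $g\not\equiv0$, and $g\in\mathcal E_b$. But $L(g)=K(g)+\int g\,d\lambda\le0$, contrary to the assumption. ∎

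**Proof of Theorem 2.2.** Lemmas 5.6 and 5.7 give
$$\liminf_{n\to\infty}\frac1{R_n}\log\frac1{\Delta_n^{\rm var}(\mu)}\ge\frac\pi4T(\mu),$$
an inequality which is trivial if $T(\mu)=0$. Combine it with Theorem 2.1. ∎

### 5.4. Positivity of the exponent

The class $\mathcal E_0$ consists of the nonzero, nonnegative, $\lambda$-integrable polynomials. It may be empty.

**Lemma 5.8.** *If $L>0$ on $\mathcal E_0$, then $T(\mu)>0$.*

*Proof.* Suppose that $T(\mu)=0$. By Lemma 5.7 and Theorem 2.1, for each $j$ there is $g_j\in\mathcal E_{1/j}$ with $\int g_j\,d\lambda=1$ and $L(g_j)\le0$. Apply Lemma 3.4(a) on the disc of radius $R$ with $N=2R/j$, let $R\to\infty$, and use Lemma 3.4(b). This gives $|g_j(z)|\le C(1+|z|)^se^{3|\Im z|/j}$, uniformly in $j$. So a subsequence converges to a polynomial $g\ge0$ with $\int g\,d\lambda\le1$. By (5.8), $K(g)=\lim K(g_j)\le-1$. Thus $g\in\mathcal E_0$ and $L(g)\le0$, a contradiction. ∎

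**Proof of Theorem 2.3.** Under (R1), $\int x^{2k}d\lambda<\infty$ if and only if $\mu\in\mathcal M_{2k+2}$. In that case $L$ is integration against a finite measure $m$ in a horizontal strip, with $2k$ finite moments. Test functions with a single coefficient $c_1=i$ show that $\phi_\mu(w)-\int m(dz)/(w-z)$ is real, and hence constant. By [4],
$$\phi_\mu(w)=\sum_{j=1}^{2k+2}\kappa_jw^{1-j}+o(|w|^{-2k-1}),\qquad w=iy\to\infty.$$
Comparing coefficients gives $L(z^j)=\kappa_{j+2}$ for $j\le2k$. Every nonnegative polynomial is a sum of squares. So the hypothesis of (i) is equivalent to $L>0$ on $\mathcal E_0$, and (i) follows from Lemma 5.8.

In case (ii) we have $\sigma<\infty$, and there is $P\in\mathcal E_0$ with $L(P)\le0$. Choose $j$ with $2j\ge\deg P+2$ and $\int x^{2j}P\,d\lambda=\infty$. Put
$$f_n(z)=\frac{P(z)}{1+(z/n)^{2j}},\qquad h_n(z)=z^{2j}f_n(z).$$
The functions $h_n$ are locally bounded, and $\int h_n\,d\lambda\to\infty$. For $|z-x|\le cn$, with $x$ real, we have $|h_n(z)|\le Cn^{2j}(n+|x|)^{\deg P}$. Lemma 5.5, with $\Lambda$ large and $N=cn$, gives $L(h_n)\ge\frac12\int h_n\,d\lambda-C\ge1$ for large $n$. Hence
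$$L(f_n)=L(P)-n^{-2j}L(h_n)\le-n^{-2j}.$$

The poles $w_l$ of $f_n$ in $\mathbb C^+$ have modulus $n$ and fixed arguments. The points $z_l=F_\mu^{-1}(w_l)\sim w_l$ satisfy $I(z_l-i)\le Cn^{-2}$, so they lie in $D_n+i$. Thus $f_n$ is a nonnegative test function, with coefficients of size at most $n^C$. By (5.6), every $\rho\in\mathbf D^\boxplus$ satisfies $\max_l|\phi_\rho(w_l)+E(z_l)|\ge n^{-C}$. As $|E(z_l)|\le n$, it follows that $\max_l|g_\rho(z_l)|\ge n^{-C}$. Lemma 4.1 completes the proof. ∎

**Proof of Corollary 2.4.** Choose an increasing sequence $a_n\ge n(1+|\log\varepsilon_n|)$. Let $\mu=\mu_0\boxplus\rho_0$, where
$$\mu_0=\tfrac12(\delta_{-1}+\delta_1),\qquad\tau_{\rho_0}(dx)=dx+\sum_{m\ge1}\frac{4a_m^2}{m(m+1)}\,\delta_{a_m}(dx).$$
The function $\phi_{\mu_0}(w)=(\sqrt{w^2+4}-w)/2$ has a branch point at $2i$, so $\mu\notin\mathbf D^\boxplus$. Condition (R2) holds and $\mathcal E_0$ is empty, so $T(\mu)>0$.

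For $w\in\Omega_n$ we have $\Im(w+n\phi_\mu(w))>0$ and $\Im\phi_{\mu_0}(w)\le0$. Hence $n\int|w-x|^{-2}\tau_{\rho_0}(dx)<1$. This is impossible if $|w|\le a_n$, since the atoms with $m\ge n$ then contribute at least $1$. Therefore $R_n\ge a_n$, and Theorem 2.2 gives the claim. ∎

## 6. Probability measures with power decrease of $\Delta_n(\mu)$

Let $\mu$ have an obstruction of order $r$. We may assume that $\mu$ has mean $0$ and variance $1$. Compactly supported laws $\rho\in\mathbf D^\boxplus$ correspond to compactly supported measures $\tau_\rho$, and $\kappa_{j+2}(\rho)=\int x^jd\tau_\rho$; see [16, Lecture 13].

**Lemma 6.1.** *There is a probability measure $\tau$ consisting of $k$ atoms, where $2k+2\le r$, such that $\int x^jd\tau=\kappa_{j+2}$ for $j<r-2$ and*
$$d:=\kappa_r-\int x^{r-2}d\tau\ne0.$$
*If $r=2k+2$, then $d=H_k/H_{k-1}<0$. Conversely, if $H_0,\dots,H_{k-1}>0>H_k$, then $\mu$ has an obstruction of order $2k+2$ and $\tau$ has $k$ atoms.*

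*Proof.* We use Gauss quadrature in the following form, see [1, Chapter 1]. If the matrix $(s_{i+j})_{i,j=0}^l$ is positive definite and $s_{2l+1}$ is any real number, then $s_0,\dots,s_{2l+1}$ are the moments of a positive measure with $l+1$ atoms.

Put $l=\lfloor r/2\rfloor-1$. By the definition of $r$, the matrix $(\kappa_{i+j+2})_{i,j=0}^l$ is not positive definite. Let $\tau'$ be a positive measure with moments $\kappa_2,\dots,\kappa_{r-1}$. If its support has at most $l$ points, take $\tau=\tau'$. Otherwise $r$ must be even, and we take the quadrature of $\tau'$ with $l$ nodes. In both cases $d\ne0$, again by the definition of $r$.

If $r=2k+2$, then $H_0,\dots,H_{k-1}>0$ and $H_k=dH_{k-1}$, so $d<0$. The converse follows from the same quadrature, because $H_k<0$ is impossible for the moments of a positive measure. ∎

Define $\rho\in\mathbf D^\boxplus$ by $\phi_\rho(w)=\int\tau(dx)/(w-x)$. Let $\mu_n$ and $\rho_n$ be the images of $\mu^{n\boxplus}$ and $\rho^{n\boxplus}$ under $x\mapsto x/\sqrt n$, and put $\delta=\delta_n=n^{1-r/2}$. Let $F_0=1/G_0$ be the reciprocal Cauchy transform of the standard semicircle law. Thus $F_0(z)+1/F_0(z)=z$, and $F_0(2\cos\theta)=e^{i\theta}$ for $0\le\theta\le\pi$.

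The next lemma is an expansion of Edgeworth type, compare [10], [12]. We need it uniformly in $x$ and with only $r$ moments.

**Lemma 6.2.** *Uniformly in $x\in\mathbb R$,*
$$(\mu_n-\rho_n)((x,\infty))=-\frac{d\,\delta}{\pi r}\,\Im\big(G_0(x)^r\big)+o(\delta).$$
*The main term equals $\frac{d\delta}{\pi r}\sin r\theta$ for $x=2\cos\theta$, and it vanishes for $|x|\ge2$.*

*Proof.* Choose $\eta_n\to0$ so slowly that $\eta_n^{-r}\mathbb E[|X|^r;|X|>\eta_n\sqrt n]\to0$. Put $X_n=n^{-1/2}X\mathbf 1_{\{|X|\le\eta_n\sqrt n\}}$, and let $\tilde\mu_n$ be the $n$-th free convolution power of the law of $X_n$. By Proposition 3.2, $\Delta(\mu_n,\tilde\mu_n)=o(\delta)$. We use the index $1$ for the transforms of $\rho_n$ and the index $2$ for those of $\tilde\mu_n$.

For $j\le r$, the $j$-th moments of $X_n$ and $X/\sqrt n$ differ by $o(\delta/n)$, and so do their free cumulants. For $j>r$, the moment-cumulant formula and Hölder's inequality give $n|\kappa_j(X_n)|\le16^jn\,\mathbb E|X_n|^j\le C16^j\eta_n^{j-r}\delta$. Hence $\phi_1$ and $\phi_2$ are analytic for $|w|\ge1/2$, and uniformly there
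$$\phi_1(w)=1/w+o(1),\qquad\phi_2(w)-\phi_1(w)=d\,\delta\,w^{1-r}+o(\delta). \tag{6.1}$$

Both laws are $n$-th powers of measures with variance $\sim1/n$ and with support shrinking to $\{0\}$. By (3.1) and Proposition 3.1, $|F_j|\ge1-o(1)$ on $\mathbb C^+$ for $j=1,2$. So the identity $F_j+\phi_j(F_j)=z$ holds on all of $\mathbb C^+$, and
$$(F_j-F_0)\Big(1-\frac1{F_jF_0}\Big)=o(1).$$
The second factor can be small only if $F_j$ and $F_0$ are both near $1$ or both near $-1$. Hence $F_j-F_0\to0$ and $G_j-G_0\to0$, uniformly on $\mathbb C^+$.

Let $\Theta_j(z)$ be the integral of $\arg(z-x)$ with respect to the $j$-th law. Then
$$\Theta_j(z)=S_j(z,F_j(z)),\qquad S_j(z,w):=\Im\Big(\log w+\frac zw-\int_w^\infty\frac{\phi_j(\xi)}{\xi^2}\,d\xi\Big).$$
Indeed, both sides are imaginary parts of primitives of $G_j$, and both tend to $\pi/2$ as $z=iy\to\infty$.

Let $\Im z\ge C\delta$ with $C$ large, and put $w=F_2(z)$. The point $\zeta=w+\phi_1(w)=z+O(\delta)$ lies in $\mathbb C^+$, and $F_1(\zeta)=w$ by analytic continuation in $z$. Since $G_1\to G_0$ uniformly and $G_0$ is uniformly continuous,
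$$\Theta_1(z)=\Theta_1(\zeta)+\Im\frac{z-\zeta}w+o(\delta)=S_1(z,w)+o(\delta).$$
By (6.1), therefore,
$$\Theta_2(z)-\Theta_1(z)=-\frac{d\,\delta}r\,\Im\big(G_0(z)^r\big)+o(\delta).$$
Moving $z$ from height $C\delta$ to the real axis changes both sides by $o(\delta)$, because $G_2-G_1\to0$ uniformly. Finally, $\Theta_j(x+i0)$ is $\pi$ times the mass of $(x,\infty)$. ∎

Now we describe, to first order, all competitors of $\rho_n$. No moment assumption is made on them.

**Lemma 6.3.** *Let $\nu_n\in\mathbf D^\boxplus$ and $\Delta(\nu_n,\mu_n)=O(\delta)$ along a subsequence. Along a further subsequence, $\psi_n=(\phi_{\nu_n}-\phi_{\rho_n})/\delta$ converges locally uniformly on $\mathbb C^+$ to a function*
$$\psi(w)=P(1/w)+\frac1{Q(w)}\int_{\mathbb R\cup\{\infty\}}\frac{1+xw}{w-x}\,\xi(dx),\qquad Q(w)=\frac{w^{2k}}{(w^2+4)^k}. \tag{6.2}$$
*Here $P$ is a real polynomial of degree at most $2k$, and $\xi$ is a finite positive measure. If $\Delta(\nu_n,\mu_n)=o(\delta)$, then $\psi(w)=d\,w^{1-r}$.*

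*Proof.* The laws $\nu_n$ converge weakly to the semicircle law. By the continuity theorem of [6] and normality, $\phi_{\nu_n}\to1/w$ locally uniformly on $\mathbb C^+$.

Let $w$ range over a compact subset of $\mathbb C^+\cap\{|w|>1\}$. Then $z=w+\phi_{\nu_n}(w)$ stays in a compact subset of $\mathbb C^+$, and $F_{\nu_n}(z)=w$. By (3.3), $F_2(z)=w+O(\Delta(\nu_n,\tilde\mu_n))$. Since $F_2(z)+\phi_2(F_2(z))=z$, we obtain from (6.1)
$$\psi_n(w)=d\,w^{1-r}+O\big(\Delta(\nu_n,\mu_n)/\delta\big)+o(1). \tag{6.3}$$

Let $x_1,\dots,x_k$ be the atoms of $\tau$. By (2.1), for $w\notin\mathbb R$,
$$\psi_n(w)=\gamma_n+\int\frac{1+xw}{w-x}\,\xi_n(dx),$$
where $\gamma_n\in\mathbb R$ and $\xi_n$ is a finite signed measure whose negative part is carried by the points $x_j/\sqrt n$. Put $Q_n(w)=(w^2+4)^{-k}\prod_j(w-x_j/\sqrt n)^2$. Then $Q_n\xi_n\ge0$, and
$$Q_n(w)\psi_n(w)-\int\frac{1+xw}{w-x}Q_n(x)\,\xi_n(dx)=\gamma_nQ_n(w)+\int(1+xw)\frac{Q_n(w)-Q_n(x)}{w-x}\,\xi_n(dx).$$
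The right-hand side is $(w^2+4)^{-k}$ times a real polynomial of degree at most $2k$. So it equals a real constant plus the sum $\Pi_n$ of the principal parts of $Q_n\psi_n$ at $\pm2i$.

By (6.3), the coefficients of $\Pi_n$ are bounded. The functions $Q_n\psi_n-\Pi_n$ have nonpositive imaginary part on $\mathbb C^+$ and are bounded at $3i$. Passing to convergent subsequences and using the Nevanlinna representation of the limit, we get (6.2). The last assertion follows from (6.3). ∎

**Proof of Theorem 2.5.** Lemma 6.2 gives the upper bound
$$\Delta_n(\mu)\le\Big(\frac{|d|}{\pi r}+o(1)\Big)\delta. \tag{6.4}$$

Suppose that $\Delta_n(\mu)=o(\delta)$ along a subsequence. By Lemma 6.3, $d\,w^{1-r}$ has the form (6.2). Multiply by $wQ(w)$ and let $w=iy\to0$. The right-hand side tends to $\xi(\{0\})\in[0,\infty)$. The left-hand side is $d\,w^{2k+2-r}(w^2+4)^{-k}$. It is unbounded if $r>2k+2$, and it has a negative limit if $r=2k+2$. This contradiction proves that $\Delta_n(\mu)\asymp\delta$.

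It remains to show that (6.4) is sharp when $r=2k+2$. Put $\theta_j=(2j+1)\pi/(2r)$ for $0\le j<r$, and
$$B=\bigcup_{j\text{ even}}(2\cos\theta_{j+1},\,2\cos\theta_j].$$
The set $B$ has $r$ endpoints, and $\sin r\theta_j=(-1)^j$. Since $d<0$, Lemma 6.2 gives
$$(\mu_n-\rho_n)(B)=|d|\,\delta/\pi+o(\delta). \tag{6.5}$$

Let $\nu_n$ and $\psi$ be as in Lemma 6.3, and let $\Psi$ be a primitive of $\psi(w)/w^2$ on $\mathbb C^+$. For $z$ near a compact subset of $(-2,2)$, the equations $w+\phi_{\nu_n}(w)=z$ and $w+\phi_{\rho_n}(w)=z$ have simple roots near $F_0(z)$. By uniqueness, these roots continue $F_{\nu_n}$ and $F_{\rho_n}$ analytically. Subtracting the two equations, we find
$$\frac{G_{\nu_n}(x)-G_{\rho_n}(x)}\delta\to\frac{\psi(F_0(x))F_0'(x)}{F_0(x)^2}=(\Psi\circ F_0)'(x),$$
locally uniformly on $(-2,2)$. By Stieltjes inversion,
$$\frac{(\nu_n-\rho_n)(B)}\delta\to-\frac1\pi\mathcal L(\psi),\qquad\mathcal L(\psi):=\sum_{j=0}^{r-1}(-1)^j\,\Im\Psi(e^{i\theta_j}). \tag{6.6}$$

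We claim that $\mathcal L(\psi)\ge0$. For an integer $l\ge1$, the sum $\sum_j(-1)^j\sin l\theta_j$ equals $(-1)^mr$ if $l=(2m+1)r$, and it is zero otherwise. Hence $\mathcal L$ annihilates the real polynomials in $1/w$ of degree at most $r-2=2k$.

For real $x\ne0$, a primitive of $w^{-2}(w-x)^{-1}$ is $x^{-2}\log(1-x/w)+(xw)^{-1}$. For $0<|x|<1$, expanding the logarithm gives
$$\mathcal L\Big(\frac1{w-x}\Big)=\frac{\arctan(x^r)}{x^2}.$$
After multiplication by $x^2$, both sides are real analytic on $\mathbb R$, so the formula holds for all $x\neq0$. Its right-hand side is nonnegative, since $r$ is even.

For $x\ne0,\infty$, the function $\frac{1+xw}{Q(w)(w-x)}$ differs from $\frac{1+x^2}{Q(x)}\cdot\frac1{w-x}$ by a real polynomial in $1/w$ of degree at most $2k$. So $\mathcal L$ is nonnegative on it. By continuity the same is true for $x=0$ and $x=\infty$. The claim now follows from (6.2).

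By (6.5) and (6.6),
$$r\,\Delta(\mu_n,\nu_n)\ge(\mu_n-\nu_n)(B)\ge|d|\,\delta/\pi-o(\delta).$$
Apply this to laws $\nu_n$ with $\Delta(\mu_n,\nu_n)\le\Delta_n(\mu)+o(\delta)$, along an arbitrary subsequence. Together with (6.4) it gives $\Delta_n(\mu)\sim|d|\,\delta/(\pi r)$. Here $d=H_k/H_{k-1}$, and undoing the normalization of the variance yields (2.2). ∎
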